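\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\SSS}{\mathcal S}
\DeclareMathOperator{\lcm}{lcm}

\title{Dense Egyptian Fractions from Partial Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martin proved that, for large $x$, any given positive rational number is a
sum of reciprocals of distinct integers making up a positive proportion of
the integers up to $x$. We prove this theorem, with the same constant, in
about a page. The method is to expand one rational number into partial
fractions and to write the numerators in binary; only the classical
estimates of Chebyshev and Mertens are quoted. A second use of the same
device gives the best-possible proportion and error term, without
exponential sums.
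\end{abstract}

\maketitle

\section{Introduction}

An Egyptian fraction is a sum of reciprocals of distinct positive integers.
It has been known since Fibonacci that every positive rational number has
such a representation, and much has been written on how few terms are needed
and on how small the denominators can be; see the survey of Bloom and
Elsholtz \cite{BE} and, for recent progress on the first question, Bloom and
van Doorn \cite{BvD}. Martin \cite{Mar1} asked instead how many terms a
representation can have when its denominators are bounded. Our aim is to give
a short proof of his answer:

\begin{theorem}[Martin]\label{dense}
For a rational number $r>0$, put
\[
C(r)=(1-\log2)\Big(1-\exp\Big(\frac{-r}{1-\log2}\Big)\Big).
\]
If $\eta>0$ and $x$ is large enough in terms of $r$ and $\eta$, then
$r=\sum_{n\in\SSS}1/n$ for some set $\SSS$ of integers in $[1,x]$ with
$|\SSS|>(C(r)-\eta)x$.
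\end{theorem}

Comparing $\SSS$ with the $|\SSS|$ largest integers up to $x$ shows that no
constant greater than $1-e^{-r}$ could replace $C(r)$. Martin \cite{Mar2}
later reached this constant, with an error term that he showed to be sharp.
Our method proves this as well, in one further page:

\begin{theorem}[Martin]\label{denser}
If $r>0$ is rational and $x$ is large enough in terms of $r$, then
$r=\sum_{n\in\SSS}1/n$ for some set $\SSS$ of integers in $[1,x]$ with
\[
|\SSS|\ge(1-e^{-r})x-O_r\Big(\frac{x\log\log x}{\log x}\Big).
\]
\end{theorem}

The proof in \cite{Mar1} subtracts from $r$ the reciprocals of the smooth
numbers in an interval $(\lambda x,x]$, and then removes the prime powers from
the denominator of the remainder one at a time. This takes a lemma of
Cauchy--Davenport type, Hildebrand's theorem on smooth numbers together with
$k$-free variants of it, two stages of recursion, and Breusch's construction
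for odd denominators. The proof of Theorem \ref{denser} in \cite{Mar2} is also
recursive, and treats the large prime powers by an exponential sum argument of
Croot \cite{Cro1}. Theorem \ref{denser} also follows from Croot's theorem on
denominators in short intervals \cite{Cro2}, which needs a second exponential
sum argument. More recently, the representations with denominators up to $x$
have been counted by Liu and Sawhney \cite{LS} for $r=1$, using Fourier
analysis, and by Conlon, Fox, He, Mubayi, Pham, Suk, and Verstra\"ete
\cite{CFH} for all $r$, using a structure theorem for subset sums and Croot's
theorem.

We keep Martin's first step and replace everything after it. Let $y$ be a
power of two just below $\sqrt{\lambda x}$, and subtract from $r$ the
reciprocals of those integers in $(\lambda x,x]$ whose prime power factors are
all at most $y$. Partial fractions express the remainder as a sum of terms
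$a/(yq)$, where $q$ is $1$ or an odd prime power up to $y$, and $0\le a\le y$.
When each $a$ is written in binary, these terms fall apart into unit
fractions. Their denominators have the form $2^jq$, so they are automatically
distinct; and they are at most $y^2\le\lambda x$, so none of them has been used
before. Thus all of the primes are handled at once, with no recursion and no
additive combinatorics.

The ingredients have the following history. Writing numerators in binary over
a denominator padded with a power of two is the ``binary remainder method'',
used by Stewart \cite{Ste} and named by Eppstein (see \cite{Epp}). Applied
directly to our remainder, it would produce denominators exponentially large
in $y$. The closest statement that we know to our Lemma \ref{key} is
\cite[Proposition 8]{Mar2}, which has the bound $2y^4$ in place of $y^2$ and
also prescribes the number of terms. Expansions of fractions with very smooth
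denominators play a similar role in the work of Bleicher and Erd\H{o}s
\cite{BlE} and Yokota \cite{Yok}. For Theorem \ref{denser} we follow
\cite{Cro2,Mar2} in treating large and small primes separately. We cancel a
large prime $p$ by dividing such an expansion by $p$, a device that goes back
to Erd\H{o}s (see \cite[Section 2.1]{BvD}) and is used in a similar way in
\cite{LS}. Correcting a sum with terms held in reserve, rather than by
deleting terms, is also the approach of \cite{CFH}. What we believe to be new
is the use of partial fractions before the binary expansion, and the
observation that this alone is enough for both theorems.

Throughout, $p$ denotes a prime, and a proper prime power is a number $p^a$
with $a\ge2$. We write $L(y)=\lcm\{n:1\le n\le y\}$, so that $n$ divides $L(y)$
exactly when every prime power dividing $n$ is at most $y$. We put
$\rho=1-\log2$, and $s(\A)=\sum_{n\in\A}1/n$ for a finite set $\A$ of positive
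integers. The denominator of a rational number means its denominator in lowest
terms. The only results that we quote are the estimates of Chebyshev and
Mertens \cite[Section 2.2]{MV}: for $2\le u\le v$,
\begin{equation}\label{classical}
\pi(u)\ll\frac u{\log u},\qquad
\sum_{u<p\le v}\frac1p=\log\frac{\log v}{\log u}+O\Big(\frac1{\log u}\Big),
\end{equation}
and, in Section \ref{improved} only, $\log L(u)\gg u$. Implied constants may
depend on $r$, and in Sections \ref{smooth} and \ref{construction} also on the
fixed number $\lambda$.

\section{An Elementary Lemma}

The following lemma supplies all of the arithmetic in the construction.

\begin{lemma}\label{key}
Let $y\ge2$ be a power of two, and let $\theta$ be a rational number whose
denominator divides $L(y)$. If $\pi(y)/y\le\theta\le1$, then $\theta=s(\CC)$
for some set $\CC$ of divisors of $L(y)$, none of which exceeds $y^2$.
\end{lemma}

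\begin{proof}
Write $L(y)=yq_1\cdots q_k$, where $q_1,\dots,q_k\le y$ are powers of distinct
odd primes and $k<\pi(y)$. Then $y\theta=a/M$, with $a$ an integer and
$M=q_1\cdots q_k$. For $1\le i\le k$, choose $0\le a_i<q_i$ with
$a_iM/q_i\equiv a\pmod{q_i}$. The integer $a-\sum_i a_iM/q_i$ is divisible by
every $q_i$, hence by $M$, and so we have the partial fraction expansion
\[
y\theta=a_0+\frac{a_1}{q_1}+\dots+\frac{a_k}{q_k}
\]
with $a_0$ an integer. Since $k<y\theta\le y$, we have $0<a_0\le y$. On
setting $q_0=1$, we obtain
\[
\theta=\sum_{i=0}^k\frac{a_i}{yq_i},\qquad 0\le a_i\le y.
\]
Now write each $a_i$ as a (possibly empty) sum of distinct powers $2^j\le y$.
Each such power contributes to $\theta$ the reciprocal of the integer
$(y/2^j)q_i$, which divides $L(y)$ and is at most $y^2$. These integers are
distinct, because the odd part determines $i$ and the power of two
determines~$j$.
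\end{proof}

For example, with $y=8$ and $L(8)=840$,
\[
\frac{601}{840}=\frac18\Big(4+\frac23+\frac15+\frac{4+2}7\Big)
=\frac12+\frac1{12}+\frac1{40}+\frac1{14}+\frac1{28}.
\]

\section{Sets of Smooth Numbers}\label{smooth}

We need to count the divisors of $L(y)$ up to $x$ only when $y$ is about
$\sqrt x$. In this range the count is a standard consequence of
\eqref{classical}, and we include the details.

\begin{lemma}\label{powers}
For $x,y\ge1$, the number of positive integers $n\le x$ divisible by a proper
prime power greater than $y$ is $O(xy^{-1/3})$.
\end{lemma}

\begin{proof}
If $p^a>y$ divides $n$ and $a\ge2$, then $m^2$ divides $n$ for
$m=p^{\lfloor a/2\rfloor}\ge p^{a/3}>y^{1/3}$. The number of such $n$ is
therefore at most $\sum_{m>y^{1/3}}x/m^2\ll xy^{-1/3}$.
\end{proof}

\begin{lemma}\label{count}
Fix $0<\lambda<1$. Suppose that $\frac12\sqrt{\lambda x}\le y\le\sqrt x$, and
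let $\A$ be the set of divisors of $L(y)$ in $(\lambda x,x]$. Then, as
$x\to\infty$,
\[
|\A|=\rho(1-\lambda)x+o(x)\qquad\text{and}\qquad
s(\A)=\rho\log\lambda^{-1}+o(1).
\]
\end{lemma}

\begin{proof}
For $1\le t\le x$, let $N(t)$ be the number of divisors of $L(y)$ up to $t$.
An integer with a prime factor greater than $\sqrt x$ does not divide $L(y)$.
No $n\le t$ has two such factors, so by \eqref{classical} the number of
$n\le t$ having one is
\[
\sum_{\sqrt x<p\le x}\Big\lfloor\frac tp\Big\rfloor
=t\log2+O\Big(\frac x{\log x}\Big).
\]
Any other $n\le t$ that does not divide $L(y)$ is divisible by a prime in
$(y,\sqrt x]$ or by a proper prime power greater than $y$. As
$\log y=\log\sqrt x+O(1)$, there are $O(x/\log x)$ of these, by
\eqref{classical} and Lemma \ref{powers}. Hence $N(t)=\rho t+O(x/\log x)$
uniformly in $t$. This gives the first assertion, and partial summation gives
the second:
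\[
s(\A)=\frac{N(x)}x-\frac{N(\lambda x)}{\lambda x}
+\int_{\lambda x}^x\frac{N(t)}{t^2}\,dt
=\rho\log\lambda^{-1}+O\Big(\frac1{\log x}\Big).\qedhere
\]
\end{proof}

\section{Construction of the Representation}\label{construction}

We can now prove Theorem \ref{dense}. For $0<\delta<\min\{r,1\}$, put
$\lambda=e^{-(r-\delta)/\rho}$. Since $\rho(1-\lambda)\to C(r)$ as
$\delta\to0$, we may fix $\delta$, in terms of $r$ and $\eta$, so that
$\rho(1-\lambda)>C(r)-\eta$.

Let $y$ be the largest power of two with $y^2\le\lambda x$, and let $\A$ be
the set of divisors of $L(y)$ in $(\lambda x,x]$. By Lemma \ref{count}, we
have $|\A|>(C(r)-\eta)x$ for large $x$, and the remainder
$\theta=r-s(\A)$ equals $\delta+o(1)$. Since $\pi(y)/y\to0$, it follows that
$\pi(y)/y\le\theta\le1$ for large $x$. Moreover, the denominator of $\theta$
divides $L(y)$ as soon as $y$ is at least the denominator of $r$.

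Lemma \ref{key} therefore gives a set $\CC$ of positive integers, none greater
than $y^2\le\lambda x$, with $s(\CC)=\theta$. This set is disjoint from $\A$.
Thus $\SSS=\A\cup\CC$ lies in $[1,x]$ and satisfies $s(\SSS)=r$ and
$|\SSS|>(C(r)-\eta)x$, which proves Theorem \ref{dense}.\qed

\section{The Improved Result}\label{improved}

The factor $\rho$ entered because we gave up the integers with a prime factor
greater than $y$. To keep nearly all of them, we cancel each large prime by a
separate application of Lemma \ref{key}, at a much smaller scale.

\begin{lemma}\label{large}
Let $z\ge2$ be a power of two, let $p$ be a prime with $z<p\le L(z)/2$, and
let $\theta$ be a rational number whose denominator is not divisible by $p^2$.
Then there is a set $\B$ of integers of the form $pzm$, with $m\mid L(z)$ and
$1\le m\le z^2$, such that $s(\B)\le1/(pz)$ and the denominator of
$\theta-s(\B)$ is not divisible by $p$.
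\end{lemma}

\begin{proof}
Write $\theta=c/(pd)$ with integers $c$ and $d$ such that $p\nmid d$. The
interval $[L(z)/2,L(z)]$ meets every residue class modulo $p$, so it contains
an integer $a$ with $ad\equiv czL(z)\pmod p$. Since $\pi(z)\le z/2$, Lemma
\ref{key} gives $a/L(z)=s(\CC)$ for a set $\CC$ of divisors of $L(z)$ not
exceeding $z^2$. Let $\B=\{pzm:m\in\CC\}$. Then
$s(\B)=a/(pzL(z))\le1/(pz)$, and
\[
\theta-s(\B)=\frac{(czL(z)-ad)/p}{dzL(z)}.
\]
Here the numerator is an integer, and $p\nmid dzL(z)$.
\end{proof}

We turn to the proof of Theorem \ref{denser}. Let $x$ be large in terms of
$r$, and now put
\[
\delta=\frac{\log\log x}{\log x},\qquad\lambda=e^{-(r-\delta)},
\]
so that $e^{-r}<\lambda<1$. As before, let $y$ be the largest power of two with
$y^2\le\lambda x$. Let $z$ be the least power of two with $z\ge\log x$ and
$L(z)\ge2x$; then $z\ll\log x$, since $\log L(u)\gg u$. Put $w=\lambda x/z^3$,
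and note that $z^2\le y<w$. Finally, let $Q$ be the product of the primes in
$(y,w]$, and let $\A$ be the set of divisors of $QL(y)$ in $(\lambda x,x]$.

An integer in $(\lambda x,x]$ that is missing from $\A$ is divisible by a
prime in $(w,x]$ or by a proper prime power greater than $y$. Since
$\log(x/w)\ll\log\log x$, the estimates \eqref{classical} and Lemma
\ref{powers} show that the number of missing integers is at most
\[
x\sum_{w<p\le x}\frac1p+O(xy^{-1/3})\ll\delta x.
\]
Consequently
\begin{equation}\label{size}
|\A|=(1-\lambda)x+O(\delta x)=(1-e^{-r})x+O(\delta x).
\end{equation}
The reciprocals of all the integers in $(\lambda x,x]$ sum to
$r-\delta+O(1/x)$, and those of the missing integers sum to $O(\delta)$. Hence
the remainder $\theta=r-s(\A)$ satisfies
\begin{equation}\label{remainder}
\delta-O(1/x)\le\theta\ll\delta.
\end{equation}

The denominator of $\theta$ divides $QL(y)$. For each prime $p$ dividing $Q$,
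we may therefore apply Lemma \ref{large} to this same $\theta$, obtaining a
set $\B_p$. Its elements are at most $wz^3=\lambda x$. Each of them is $p$
times a divisor of $L(y)$, because the prime powers dividing $zL(z)$ are at
most $z^2\le y$. Set
\[
\theta'=\theta-\sum_{p\mid Q}s(\B_p).
\]
The denominator of $\theta'$ divides $QL(y)$. No prime $p\mid Q$ divides it,
since $p$ divides neither the denominator of $\theta-s(\B_p)$ nor that of
$s(\B_{p'})$ for $p'\ne p$. So the denominator of $\theta'$ divides $L(y)$.
Also, by \eqref{classical},
\[
0\le\theta-\theta'\le\frac1z\sum_{y<p\le x}\frac1p\ll\frac1{\log x}
\qquad\text{and}\qquad\frac{\pi(y)}y\ll\frac1{\log x}.
\]
As $1/\log x=o(\delta)$ and $\delta=o(1)$, it follows from \eqref{remainder}
that $\pi(y)/y\le\theta'\le1$. Lemma \ref{key} now gives $\theta'=s(\CC)$ for a
set $\CC$ of divisors of $L(y)$ not exceeding $\lambda x$.

The sets $\A$, $\CC$, and $\B_p$ (for $p\mid Q$) are pairwise disjoint. Indeed,
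the elements of $\A$ exceed $\lambda x$ and the others do not; the elements of
$\B_p$ have largest prime factor $p>y$; and those of $\CC$ have no prime factor
greater than $y$. Their union $\SSS$ thus lies in $[1,x]$ and satisfies
$s(\SSS)=r$, and \eqref{size} completes the proof of Theorem
\ref{denser}.\qed

\section{Prospects for Further Simplification}

Both constructions depend on the freedom to use denominators below
$\lambda x$, and they leave the number of such denominators to be decided by
binary digits. As they stand, they therefore give neither Croot's theorem
\cite{Cro2}, in which all the denominators lie in a short interval, nor the
refinement in \cite{Mar2} in which the number of terms is prescribed exactly.
It would be interesting to know whether Croot's theorem has an equally direct
proof.

\end{document}
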